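\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\Zlim}{\mathcal{Z}}
\newcommand{\Zdlim}{\widetilde{\mathcal{Z}}}
\newcommand{\Zic}{\mathcal{Z}^{\mathrm{ic}}}
\newcommand{\Ylim}{\mathcal{Y}}
\newcommand{\Ze}{Z_\varepsilon}
\newcommand{\Zdr}{Z^{\mathrm{dr}}}
\newcommand{\Zmg}{Z^{\mathrm{mg}}}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Pro}{\mathbf{P}}
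\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of a KPZ equation limit]{A short proof of the KPZ equation limit of higher-spin exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corwin and Tsai showed that the higher-spin exclusion process of Corwin and Petrov converges, under a weak scaling, to the Kardar--Parisi--Zhang equation. We give a short proof of this theorem, for both near equilibrium and step initial conditions. When the jumps are revealed one particle at a time, the noise in the discrete stochastic heat equation becomes a martingale difference array in space as well as in time. No estimate of its spatial correlations is then needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Corwin and Tsai \cite{CT} that the Higher Spin Exclusion Process (HSEP) of \cite{CP} converges to the Kardar--Parisi--Zhang (KPZ) equation as $q\to1$. We cover the same parameters ($\nu\in[0,1)$, $\alpha>0$, $J\in\bbZ_{>0}$) and the same initial conditions, and we obtain convergence in the same topology.

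The KPZ equation \cite{KPZ}, with its coefficients normalized, is
\[
 \partial_\tau\mathcal H=\tfrac12\partial_r^2\mathcal H+\tfrac12(\partial_r\mathcal H)^2+\eta ,
\]
where $\eta$ is space-time white noise. Its Hopf--Cole solution is $\mathcal H=\log\Zlim$, where $\Zlim$ solves the Stochastic Heat Equation (SHE)
\begin{equation}\label{eq:SHE}
 \partial_\tau\Zlim=\tfrac12\partial_r^2\Zlim+\Zlim\eta .
\end{equation}

Bertini and Giacomin \cite{BG97} derived \eqref{eq:SHE} from the weakly asymmetric simple exclusion process. They used G\"artner's transform \cite{Gar} to obtain a discrete SHE, proved tightness by moment estimates, and identified the limit by a martingale problem. The step initial condition was added in \cite{ACQ}. Corwin and Tsai found the transform for the HSEP and carried out this program for it. Later works in discrete time treat the Hall--Littlewood PushTASEP \cite{Gho}, the stochastic six vertex model \cite{CGST}, and its higher-spin version with bounded occupation numbers \cite{LinKPZ}. Those results concern other parameter ranges and scalings.

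The main technical difficulty in \cite{CT} comes from the sequential update. The noise used there is the jump indicator of a particle, centered given the current configuration, and these variables are correlated at all distances. Their covariance can be computed, but tightness requires high moments. The published argument misapplied Burkholder's inequality at this point; see \cite[Remark~4.3]{CT}. (We always quote the numbering of the corrected arXiv version.) The repair splits each $2k$-point function of the noise into clusters and sums over partitions into pairs and triples \cite[Lemma~4.4]{CT}. The resulting bound is then closed in a norm that controls the solution jointly with its gradients \cite[Lemma~4.5]{CT}, and the step initial condition needs a second such norm.

We use a different noise. We center the jump of a particle given the current configuration \emph{and the jumps of the particles ahead of it}. The resulting variables are martingale differences in the lexicographic order on pairs (time, particle). One might expect to pay for this with random coefficients, since the influence of a jump on the next particle carries a factor $q^{\mathrm{gap}}$. However, the Hopf--Cole transform absorbs this factor exactly, and all that remains of the correlations is convolution with a deterministic geometric kernel. As a result:
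\begin{itemize}
\item Burkholder's inequality applies directly to sums over space and time, so the cluster expansion is not needed.
\item The moment bound closes by itself as a scalar Gronwall inequality. It involves no gradients, and one argument serves both kinds of initial condition.
\item The quadratic variation has no off-diagonal terms, so no covariance formula is needed.
\end{itemize}

The local identity behind this, \eqref{eq:four} below, is known. It is a form of the \emph{four point relation}, found by Borodin and Gorin \cite[Theorem~3.1]{BoG} for the stochastic six vertex model and extended to higher spin by Lin \cite{LinTel}. In \cite{BoG,ST,LinTel} its martingale structure is used to derive the stochastic telegraph equation, a Gaussian limit, and \cite{LinTel} combines it with Burkholder's inequality to prove tightness. Our contribution is to solve this relation in the space variable and use the result for the KPZ limit. The transform and its constants are those of \cite{CT}, as is the use of Fourier inversion for the heat kernel. The overall plan is that of \cite{BG97}, and restarting the step process at a small positive time is the idea of \cite{ACQ}.

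Every statement about the particle system is proved below. Besides textbook tools, we quote only the well-posedness of the SHE and its martingale characterization (Theorem~\ref{thm:BG}). Both are also used in \cite{CT}.

\subsubsection*{Outline}
Section~\ref{sect:main} defines the model, states the two convergence theorems and reduces them to propositions. Section~\ref{sect:dSHE} derives the discrete SHE. Section~\ref{sect:mom} proves the moment estimates, and Section~\ref{sect:mg} identifies the limit points.

\section{The Model and the Results}\label{sect:main}

Let $\N:=\bbZ_{\ge0}$. A configuration $\vec y=(y_n)_{n\in\bbZ}$ is either a strictly decreasing sequence of integers, or consists of integers $y_m>y_{m+1}>\cdots$ together with $y_n=\infty$ for $n<m$. Its gaps are $g_n:=y_{n-1}-y_n-1$, with $g_n:=\infty$ if $y_{n-1}=\infty$.

Fix $q\in(0,1)$, $\nu\in[0,1)$, $\alpha>0$ and $J\in\bbZ_{>0}$. Put $q^\infty:=0$ and $\alpha(t):=\alpha q^{t\bmod J}$. For $t\in\N$, $n\in\bbZ$ and $g\in\N\cup\{\infty\}$, take
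\[
 B_n(t,g)\sim\Ber\Big(\frac{\alpha(t)(1-q^g)}{1+\alpha(t)}\Big),
 \qquad
 B'_n(t,g)\sim\Ber\Big(\frac{\alpha(t)+\nu q^g}{1+\alpha(t)}\Big),
\]
independent of each other and of the initial configuration $\vec y(0)$.

\begin{definition}
Set $y_n(t+1):=y_n(t)+K_n(t)$, where the jumps $K_n(t)\in\{0,1\}$ solve
\begin{equation}\label{eq:K}
 K_n(t)=K_{n-1}(t)\,B'_n(t,g_n(t))+(1-K_{n-1}(t))\,B_n(t,g_n(t)),\qquad n\in\bbZ .
\end{equation}
The HSEP is the process $\vec x(t):=\vec y(Jt)$.
\end{definition}

Let $\scrF(t)$ be generated by $\vec y(0)$ and the Bernoulli variables with time index less than $t$. Let $\scrF(t,n)$ be generated by $\scrF(t)$ and all $B_m(t,\cdot)$, $B'_m(t,\cdot)$ with $m\le n$. The $\sigma$-fields $\scrF(t,n)$ increase in the lexicographic order of $(t,n)$.

Given $\scrF(t)$, the two Bernoulli variables in \eqref{eq:K} both vanish with probability at least $(1-\nu)(1+\alpha)^{-2}$, independently over $n$. Almost surely this happens for arbitrarily negative $n$, and it forces $K_n(t)=0$. Hence \eqref{eq:K} has a unique solution, and $K_n(t)$ is $\scrF(t,n)$-measurable. The process in \cite{CT} obeys the same recursion, so it is the process defined here.

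Fix $\rho\in(0,1)$. The constants of \cite{CT} are
\begin{gather*}
 \gamma:=\frac{1-\rho}{1-\nu\rho},\qquad b:=\frac{\gamma}{1-\gamma},\qquad b':=\frac{\nu\gamma}{1-\nu\gamma},\qquad r_*:=\frac1{b-b'},\\
 a(t):=\frac{\alpha(t)\gamma}{1+\alpha(t)\gamma},\qquad a'(t):=\frac{q\alpha(t)\gamma}{1+q\alpha(t)\gamma},\\
 \lambda(t):=\frac{1+\alpha(t)\gamma}{1+q\alpha(t)\gamma},\qquad \mu(t):=r_*\big(a(t)-a'(t)\big),
\end{gather*}
and the microscopic Hopf--Cole transform is
\begin{equation}\label{eq:Z}
 Z_n(t):=\Big(\prod_{s=0}^{t-1}\lambda(s)\Big)\rho^n q^{y_n(t)+n}.
\end{equation}
Our noise is
\begin{equation}\label{eq:W}
 W_n(t):=K_n(t)-\Ex[K_n(t)\mid\scrF(t,n-1)] .
\end{equation}
To write the equation for $Z$, set
\[
 \beta(t):=\frac{\alpha(t)}{1+\alpha(t)},\qquad
 \kappa(t):=\rho\,\frac{\alpha(t)+\nu}{1+\alpha(t)}\le\rho\,\frac{\alpha+\nu}{1+\alpha}<\rho .
\]
When the time is fixed we drop it from $a,a',\lambda,\mu,\beta,\kappa$ and from the processes. Define two kernels supported on $\N$ by
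\begin{gather*}
 p_t(0):=\lambda\big(1-(1-q)\beta\big),\qquad
 p_t(j):=\lambda(1-q)\beta(\rho-\kappa)\kappa^{j-1}\quad(j\ge1),\\
 \chi_t(j):=\lambda(1-q)\kappa^j\quad(j\ge0).
\end{gather*}
We write $*$ for convolution and $\|\cdot\|_k$ for the $L^k$ norm of a random variable.

\begin{proposition}\label{prop:dSHE}
The transform satisfies the discrete SHE
\begin{equation}\label{eq:dSHE}
 Z(t+1)=p_t*Z(t)-\chi_t*\big(Z(t)W(t)\big).
\end{equation}
At each time $t$, the sum $A_n:=\beta\sum_{j\ge0}\kappa^j(Z_{n-j}-\rho Z_{n-j-1})$ lies in $[0,Z_n]$, and
\begin{equation}\label{eq:qv}
 Z_n^2\Ex[W_n^2\mid\scrF(t)]=A_n(Z_n-A_n)-\kappa^2A_{n-1}(Z_{n-1}-A_{n-1}).
\end{equation}
For $k\ge2$ and deterministic $f$ such that the sum on the left converges absolutely a.s.,
\begin{equation}\label{eq:burk}
 \Big\|\sum_{s,m}f(s,m)Z_m(s)W_m(s)\Big\|_k^2\le C(k)\sum_{s,m}f(s,m)^2\,\|Z_m(s)\|_k^2 .
\end{equation}
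\end{proposition}

Now let $q=e^{-\e}$ with $\e\to0$, keeping $\alpha,\nu,J,\rho$ fixed. The number $a_0:=a(0)$ does not depend on $\e$. Take any
\begin{equation}\label{eq:tau}
 \tau_*^\e=\big[Ja_0(1-a_0)(2a_0+b+b')\big]^{-1}+O(\e),
\end{equation}
and define the space mesh, the time mesh and the moving lattice by
\[
 \delta:=\frac{\e}{r_*},\qquad h:=\frac{\e^3}{J\tau_*^\e},\qquad r_n(t):=\delta\Big(n-\sum_{s=0}^{t-1}\mu(s)\Big).
\]
The scaled process is $\Ze(ht,r_n(t)):=Z_n(t)$. It is extended to $\bbR_+\times\bbR$ by linear interpolation, first in space and then in time.

\begin{remark}
The choice in \cite{CT} is $\tau_*^\e=\e\,[a_0^2-a_J^2+(a_0-a_J)(b+b')]^{-1}$, where $a_J:=\alpha q^J\gamma/(1+\alpha q^J\gamma)$. The factor $\e$ is missing from the exact formula printed there. The expansion printed directly below that formula is \eqref{eq:tau}, and it is the normalization used in their proof.
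\end{remark}

\begin{definition}\label{def:neareq}
A family of initial configurations is \emph{near equilibrium} if for each $k\in\bbZ_{>0}$ and $v\in(0,\frac12)$ there are $C,u\in(0,\infty)$ such that
\[
 \|\Ze(0,r)\|_k\le Ce^{u|r|},\qquad
 \|\Ze(0,r)-\Ze(0,r')\|_k\le C|r-r'|^ve^{u(|r|+|r'|)}
\]
for all $r,r'\in\delta\bbZ$ and all small $\e$. The \emph{step} initial condition is $y_n(0)=-n$ for $n\ge0$ and $y_n(0)=\infty$ for $n<0$.
\end{definition}

Let $P_\tau(r):=(2\pi\tau)^{-1/2}e^{-r^2/(2\tau)}$. By a solution of the SHE we mean a mild solution:
\[
 \Zlim(\tau,r)=(P_\tau*\Zic)(r)+\int_0^\tau\!\!\int_\bbR P_{\tau-\tau'}(r-r')\Zlim(\tau',r')\,\eta(dr',d\tau').
\]
Here $\Zic$ is either the unit point mass at $0$, or a continuous random function, independent of $\eta$, with $\|\Zic(r)\|_2\le Ce^{u|r|}$. In both cases Picard iteration converges in $L^2$ to the unique solution, which is a continuous Markov process (for $\tau>0$ in the first case); see \cite{Wal,BC,BG97}. Spaces of continuous functions carry the locally uniform topology, and $\Rightarrow$ denotes convergence in law. We prove the following two results, which are \cite[Theorems~2.9 and~2.10]{CT}.

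\begin{theorem}\label{thm:main}
Suppose that the initial conditions are near equilibrium and that $\Ze(0,\cdot)\Rightarrow\Zic$ in $C(\bbR)$. Then $\Ze\Rightarrow\Zlim$ in $C(\bbR_+\times\bbR)$, where $\Zlim$ solves the SHE started from $\Zic$.
\end{theorem}

\begin{theorem}\label{thm:step}
For the step initial condition, $\e^{-1}(1-\rho)r_*\Ze\Rightarrow\Zdlim$ in $C((0,\infty)\times\bbR)$, where $\Zdlim$ solves the SHE started from the unit point mass at $0$.
\end{theorem}

Where the limit is strictly positive (see \cite{Mue}), taking logarithms turns these statements into convergence to the Hopf--Cole solution of the KPZ equation.

We treat the two cases together. In the step case we absorb the factor $\e^{-1}(1-\rho)r_*$ into $Z$ from now on, so that
\begin{equation}\label{eq:stepic}
 \delta Z_n(0)=(1-\rho)\rho^n\mathbf 1_{\{n\ge0\}}.
\end{equation}
Proposition~\ref{prop:dSHE} is homogeneous in $Z$ and is not affected. Put $I:=[0,\infty)$ in the near equilibrium case and $I:=(0,\infty)$ in the step case. Constants $C,u$, and those implicit in $O(\cdot)$, may change from line to line. They never depend on $\e$, which is taken small enough, or on the space and time variables within the stated ranges.

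\begin{proposition}\label{prop:mom}
For each $[T_0,T]\subset I$ and each integer $k\ge2$, there are $C,u<\infty$ such that for all $\tau,\tau'\in[T_0,T]$ and $r,r'\in\bbR$,
\begin{align}
 \|\Ze(\tau,r)\|_k&\le Ce^{u|r|},\label{eq:mom}\\
 \|\Ze(\tau,r)-\Ze(\tau',r')\|_k&\le C\big(|r-r'|^{1/4}+|\tau-\tau'|^{1/12}\big)e^{u(|r|+|r'|)}.\label{eq:hol}
\end{align}
\end{proposition}

The exponents are not optimal, but any positive ones suffice. With $k>24$, the Kolmogorov--Chentsov criterion shows that $\{\Ze\}$ is tight in $C(I\times\bbR)$.

\begin{proposition}\label{prop:limit}
Let $\Zlim$ be a limit point of $\{\Ze\}$ and let $\tau_0\in I$. Then $\Zlim(\tau_0+\cdot,\cdot)$ has the law of the solution of the SHE started from $\Zlim(\tau_0,\cdot)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine tightness with Proposition~\ref{prop:limit} for $\tau_0=0$.
\end{proof}

For the step initial condition we also need the behavior at small times.

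\begin{proposition}\label{prop:step}
In the step case, every limit point $\Zlim$ satisfies
\begin{equation}\label{eq:small}
 \|\Zlim(\tau,r)-P_\tau(r)\|_2^2\le CP_\tau(r),\qquad \tau\in(0,1],\ r\in\bbR .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\Ylim$ solve the SHE from data $\Ylim^{\rm ic}$ for which $d(r):=\|\Ylim^{\rm ic}(r)\|_2$ is bounded and has finite integral $|d|$. We also allow $\Ylim^{\rm ic}=d$ to be the unit point mass. Let $\Ylim=\sum_{j\ge0}\Ylim_j$ be the Picard series, so that $\Ylim_0(\tau)=P_\tau*\Ylim^{\rm ic}$. Using $P_\tau\le\tau^{-1/2}$, the It\^o isometry and the beta integral, induction on $j$ gives
\[
 \|\Ylim_j(\tau,r)\|_2^2\le\frac{\pi^{(j+1)/2}\,\tau^{(j-1)/2}}{\Gamma((j+1)/2)}\,|d|\,(P_\tau*d)(r).
\]
Summing over $j\ge1$ shows that $\Zdlim$ also satisfies \eqref{eq:small}. Summing over $j\ge0$ shows that $\|\Ylim(\tau,r)\|_2\le C|d|\tau^{-1/2}$ for $\tau\le T$.

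Now let $\Zlim$ be a limit point and $\tau_0\in(0,1)$. By Proposition~\ref{prop:limit}, we can couple $\Zlim$ and $\Zdlim$ on $[\tau_0,\infty)$ so that they solve the SHE with the same noise. By \eqref{eq:small}, their difference is a solution whose data at time $\tau_0$ satisfy $d\le CP_{\tau_0}^{1/2}$, and hence $|d|\le C\tau_0^{1/4}$. Therefore
\[
 \|\Zlim(\tau,r)-\Zdlim(\tau,r)\|_2\le C\tau_0^{1/4}(\tau-\tau_0)^{-1/2},\qquad\tau_0<\tau\le T,
\]
with $C$ independent of $\tau_0$. Letting $\tau_0\to0$ shows that $\Zlim$ and $\Zdlim$ have the same finite-dimensional distributions. Together with tightness, this proves the theorem.
\end{proof}

\section{The Discrete SHE: Proof of Proposition~\ref{prop:dSHE}}\label{sect:dSHE}

\begin{proof}[Proof of Proposition~\ref{prop:dSHE}]
Fix $t$. By \eqref{eq:K} and \eqref{eq:W},
\[
 K_n=\rho^{-1}\kappa\,q^{g_n}K_{n-1}+\beta(1-q^{g_n})+W_n .
\]
By \eqref{eq:Z} we have $q^{g_n}Z_n=\rho Z_{n-1}$, also when $g_n=\infty$. Multiplying by $Z_n$ therefore removes the gaps:
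\begin{equation}\label{eq:four}
 Z_nK_n=\kappa\,Z_{n-1}K_{n-1}+\beta(Z_n-\rho Z_{n-1})+Z_nW_n .
\end{equation}
The same identity gives $0\le Z_{n-j}\le\rho^{-j}Z_n$. Since $\kappa<\rho$, we can iterate \eqref{eq:four} to get the absolutely convergent expansion
\[
 Z_nK_n=A_n+\sum_{j\ge0}\kappa^jZ_{n-j}W_{n-j}.
\]
Substituting it into $Z_n(t+1)=\lambda Z_n-\lambda(1-q)Z_nK_n$ gives \eqref{eq:dSHE}.

Next, condition on $\scrF(t)$. The variable $Z_nK_n$ takes values in $\{0,Z_n\}$, and by the expansion its mean is $A_n$. Thus $A_n\in[0,Z_n]$ and $\Var(Z_nK_n)=A_n(Z_n-A_n)$. Since $W_n$ is uncorrelated with $K_{n-1}$, taking variances in \eqref{eq:four} gives \eqref{eq:qv}.

Finally, we may assume that the right side of \eqref{eq:burk} is finite. The term $f(s,m)Z_m(s)W_m(s)$ is $\scrF(s,m)$-measurable and has mean zero given $\scrF(s,m-1)$. So any finite collection of these terms, listed lexicographically, is a martingale difference sequence. For such a sequence $(\xi_i)$, the inequalities of Burkholder and Minkowski give
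\[
 \Big\|\sum_i\xi_i\Big\|_k^2\le C(k)\Big\|\sum_i\xi_i^2\Big\|_{k/2}\le C(k)\sum_i\|\xi_i\|_k^2 .
\]
As $|W_m(s)|\le1$, this proves \eqref{eq:burk} for finite sums. Fatou's lemma gives the general case.
\end{proof}

We next check that the scaling normalizes both coefficients of the equation. Write $|\chi_t|:=\sum_j\chi_t(j)=\lambda(1-q)/(1-\kappa)$.

\begin{lemma}\label{lem:RW}
The kernel $p_t$ is a probability distribution, and $\beta(1-\rho)/(1-\kappa)=a$. Let $R(t)$ have law $\Pro\big(R(t)=\delta(j-\mu(t))\big)=p_t(j)$. Then, for each fixed $u$,
\begin{gather}
 \Ex R(t)=0,\qquad \Ex R(t)^2=h+O(\e h),\qquad \Ex\big[|R(t)|^3e^{u|R(t)|}\big]=O(\e h),\label{eq:R}\\
 \delta\,|\chi_t|^2(1-\kappa^2)\,a(1-a)=h+O(\e h).\label{eq:const}
\end{gather}
\end{lemma}

\begin{proof}
With $\zeta:=(1-\rho z)/(1-\nu\rho z)$, we have
\[
 \beta\,\frac{1-\rho z}{1-\kappa z}=\frac{\alpha(t)\zeta}{1+\alpha(t)\zeta},
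 \qquad
 \sum_jp_t(j)z^j=\lambda\Big(1-(1-q)\beta\frac{1-\rho z}{1-\kappa z}\Big)=\lambda\,\frac{1+q\alpha(t)\zeta}{1+\alpha(t)\zeta}.
\]
At $z=1$ we have $\zeta=\gamma$, which gives the first two claims.

Regard $a,a',b,b'$ as functions of $\zeta$ in place of $\gamma$. The operator $\zeta\partial_\zeta$ sends them to $a-a^2$, $a'-a'^2$, $b+b^2$, $b'+b'^2$. Also, $\rho z=(1-\zeta)/(1-\nu\zeta)$ gives $z\partial_z=-(b-b')^{-1}\zeta\partial_\zeta$. Applying $z\partial_z$ once and twice to the logarithm of the generating function, we find that $p_t$ has mean $r_*(a-a')=\mu$ and variance $r_*^2(a-a')(a+a'+b+b')$. Since
\[
 a=a_0+O(\e),\qquad a-a'=\e a(1-a)+O(\e^2),
\]
the first two parts of \eqref{eq:R} follow from \eqref{eq:tau}. The third follows from $\mu=O(\e)$ and $p_t(j)\le C\e\rho^j$ for $j\ge1$.

For \eqref{eq:const} we compute the variance in a second way. As $p_t(j)$ is proportional to $\kappa^j$ for $j\ge1$, we have $\sum_jj^2p_t(j)=\frac{1+\kappa}{1-\kappa}\sum_jjp_t(j)$. Hence
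\[
 \Ex R(t)^2=\delta^2\mu\,\frac{1+\kappa}{1-\kappa}-\delta^2\mu^2=\delta\e^2a(1-a)\frac{1+\kappa}{1-\kappa}+O(\e^4).
\]
Because $\lambda(1-q)=\e+O(\e^2)$, this equals the left side of \eqref{eq:const} up to $O(\e^4)$.
\end{proof}

\section{Moment Bounds: Proof of Propositions~\ref{prop:mom} and~\ref{prop:step}}\label{sect:mom}

For $s\le t$, let $p_{t,s}:=p_s*\cdots*p_{t-1}$, with $p_{t,t}$ the identity kernel. Let $X_{t,s}:=R(s)+\cdots+R(t-1)$, with independent summands. Then
\[
 p_{t,s}(n-m)=\Pro\big(X_{t,s}=r_n(t)-r_m(s)\big).
\]
By \eqref{eq:R} and Taylor's formula, for each fixed $u\in\bbR$,
\begin{equation}\label{eq:X}
 \Ex e^{uX_{t,s}}=\exp\big((\tfrac12u^2+O(\e))\,h(t-s)\big),\qquad \Ex X_{t,s}^2\le Ch(t-s).
\end{equation}

\begin{lemma}\label{lem:hk}
With $\ell:=h(t-s+1)$, for all $n,n'\in\bbZ$,
\[
 p_{t,s}(n)\le C\e\,\ell^{-1/2},\qquad |p_{t,s}(n)-p_{t,s}(n')|\le C\e\,\ell^{-3/4}|\delta(n-n')|^{1/2}.
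\]
\end{lemma}

\begin{proof}
We have $p_s(0)p_s(1)\ge\e/C$. So for $|\omega|\le\pi$ the Fourier transform of $p_s$ satisfies
\[
 |\widehat p_s(\omega)|^2=\sum_{i,j}p_s(i)p_s(j)\cos((i-j)\omega)\le1-2p_s(0)p_s(1)(1-\cos\omega)\le e^{-\e\omega^2/C}.
\]
Thus $|\widehat p_{t,s}(\omega)|\le C\exp(-\e^{-2}\ell\omega^2/C)$. Both bounds follow by Fourier inversion, using $|e^{-\mathbf in\omega}-e^{-\mathbf in'\omega}|\le2|(n-n')\omega|^{1/2}$ for the second.
\end{proof}

Put $G_{t,s}:=p_{t,s+1}*\chi_s$ for $s<t$. Iterating \eqref{eq:dSHE} gives, for $t'\le t$,
\begin{equation}\label{eq:duh}
 Z(t)=p_{t,t'}*Z(t')+\Zmg(t,t'),\qquad \Zmg(t,t'):=-\sum_{s=t'}^{t-1}G_{t,s}*\big(Z(s)W(s)\big).
\end{equation}
The sums converge absolutely, because $Z_{n-j}\le\rho^{-j}Z_n$ and each kernel is summable against $\rho^{-j}$. We write $\Zdr(t):=p_{t,0}*Z(0)$ and $\tau_t:=h(t+1)$.

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
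All integer times in this proof satisfy $ht\le T+1$.

\smallskip\noindent\emph{Step 1: a weight.}
We compare $\|Z_n(t)\|_k^2$ with a deterministic solution $w(t):=p_{t,0}*w(0)$ of the discrete heat equation. In the near equilibrium case, let $u_0$ be the constant $u$ of Definition~\ref{def:neareq} for $k$ and $v=\frac14$, and take
\[
 w_n(0):=\cosh(2u_0\delta n),\qquad\theta:=0 .
\]
In the step case, take $w(0):=Z(0)$ and $\theta:=\frac12$. In both cases, with $r=r_n(t)$ and $r'=r_{n'}(t)$,
\begin{gather}
 \|\Zdr_n(t)\|_k^2\le C\tau_t^{-\theta}w_n(t),\qquad w_n(t)\le C\tau_t^{-\theta}e^{u|r|},\label{eq:dr}\\
 \|\Zdr_n(t)-\Zdr_{n'}(t)\|_k\le C\tau_t^{-5\theta/4}|r-r'|^{1/4}e^{u(|r|+|r'|)}.\label{eq:drx}
\end{gather}
Indeed, near equilibrium we average the bounds of Definition~\ref{def:neareq} against $p_{t,0}$. Jensen's inequality gives the first estimate, and \eqref{eq:X} gives the other two. In the step case $\Zdr=w$ and $\delta\sum_mw_m(0)=1$. There \eqref{eq:dr} follows from the first bound of Lemma~\ref{lem:hk}, and \eqref{eq:drx} from the geometric mean of its two bounds.

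For small $\e$, the inequality $w_{n-1}\le\rho^{-1}w_n$ holds at time $0$, and convolution preserves it. Also $p_s(0)\ge\frac12$. Hence $\chi_s*w(s)\le C\e\,w(s)\le C\e\,w(s+1)$. Convolving with $p_{t,s+1}$ gives
\begin{equation}\label{eq:Gw}
 G_{t,s}*w(s)\le C\e\,w(t).
\end{equation}

\smallskip\noindent\emph{Step 2: the moment bound.}
Let $F(t)\in[0,\infty]$ be the least constant such that $\|Z_n(t)\|_k^2\le F(t)w_n(t)$ for all $n$. Since $|\chi_s|\le C\e$, Lemma~\ref{lem:hk} gives $G_{t,s}\le C\e^2(h(t-s))^{-1/2}$. Apply \eqref{eq:burk} to $\Zmg$, bound one factor of $G_{t,s}^2$ in this way, and sum the other by \eqref{eq:Gw}. As $\e^3\le Ch$, we get
\begin{equation}\label{eq:mg}
 \|\Zmg_n(t,t')\|_k^2\le Cw_n(t)\;h\sum_{s=t'}^{t-1}(h(t-s))^{-1/2}F(s).
\end{equation}
Together with \eqref{eq:duh} and \eqref{eq:dr}, this shows by induction that $F(t)$ is finite and that
\[
 F(t)\le C\tau_t^{-\theta}+Ch\sum_{s=0}^{t-1}(h(t-s))^{-1/2}F(s).
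\]
Substitute this inequality into itself once, and use the elementary bound
\begin{equation}\label{eq:beta}
 h\sum_{s=0}^{t-1}(h(t-s))^{-\sigma}\tau_s^{-\sigma'}\le C(\sigma,\sigma')\,\tau_t^{1-\sigma-\sigma'},\qquad\sigma,\sigma'\in[0,1).
\end{equation}
The result is $F(t)\le C\tau_t^{-\theta}+Ch\sum_{s<t}F(s)$. Gronwall's lemma then gives
\begin{equation}\label{eq:F}
 F(t)\le C\tau_t^{-\theta}.
\end{equation}
From now on let $ht,ht'\ge T_0/2$, so that $\tau_t^{-\theta},\tau_{t'}^{-\theta}\le C$. Then \eqref{eq:F} and \eqref{eq:dr} give \eqref{eq:mom} at lattice points, and hence everywhere by interpolation.

\smallskip\noindent\emph{Step 3: increments.}
Let $r=r_n(t)$ and $r'=r_{n'}(t)$. By the second bound of Lemma~\ref{lem:hk},
\[
 \big(G_{t,s}(n-m)-G_{t,s}(n'-m)\big)^2\le\frac{C\e^2|r-r'|^{1/2}}{(h(t-s))^{3/4}}\big(G_{t,s}(n-m)+G_{t,s}(n'-m)\big).
\]
So \eqref{eq:burk}, \eqref{eq:Gw}, \eqref{eq:F} and \eqref{eq:beta} give
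\[
 \|\Zmg_n(t,0)-\Zmg_{n'}(t,0)\|_k^2\le C|r-r'|^{1/2}\big(w_n(t)+w_{n'}(t)\big).
\]
With \eqref{eq:dr}--\eqref{eq:drx}, this proves \eqref{eq:hol} for $\tau=\tau'=ht$ at lattice points. Linear interpolation extends it to all $r,r'$.

Next let $t'<t$, $\ell:=h(t-t')$ and $r\in\bbR$, and take any $n$ with $|r_n(t)-r|\le\delta$. By \eqref{eq:duh},
\[
 Z_n(t)-\Ze(ht',r)=\sum_mp_{t,t'}(n-m)\big(Z_m(t')-\Ze(ht',r)\big)+\Zmg_n(t,t').
\]
We use the spatial estimate just proved for the sum, and \eqref{eq:mg} and \eqref{eq:F} for the last term. With \eqref{eq:X} and H\"older's inequality, this gives
\begin{align*}
 \|Z_n(t)-\Ze(ht',r)\|_k
 &\le Ce^{u|r|}\Big(\Ex\big[(|X_{t,t'}|+\delta)^{1/4}e^{u|X_{t,t'}|}\big]+\ell^{1/4}\Big)\\
 &\le Ce^{u|r|}\big(\ell^{1/8}+\delta^{1/4}\big)\le Ce^{u|r|}\ell^{1/12},
\end{align*}
since $\delta^3\le Ch\le C\ell$. The value $\Ze(ht,r)$ is a convex combination of two such $Z_n(t)$. Thus \eqref{eq:hol} holds for $\tau,\tau'\in h\N$, and linear interpolation in time completes the proof.
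\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Here $\Zdr=w$, so \eqref{eq:mg}--\eqref{eq:F} give
\[
 \|Z_n(t)-w_n(t)\|_2^2\le Cw_n(t)\qquad\text{for }ht\le2 .
\]
Let $(ht,r_n(t))\to(\tau,r)$ as $\e\to0$. By \eqref{eq:stepic}, the measure with mass $\delta w_m(t)$ at $r_m(t)$, $m\in\bbZ$, is the law of $X_{t,0}$ plus $\delta$ times an independent geometric variable. By \eqref{eq:X}, it converges weakly to the Gaussian law with density $P_\tau$. The equicontinuity \eqref{eq:drx} upgrades this to $w_n(t)\to P_\tau(r)$. Fatou's lemma now gives \eqref{eq:small}.
\end{proof}

\section{Identifying the Limit: Proof of Proposition~\ref{prop:limit}}\label{sect:mg}

Fix $\tau_0\in I$ and write $\langle f,\psi\rangle:=\int_\bbR f\psi\,dr$. For $\psi\in C_c^\infty(\bbR)$, a continuous function $f$ on $[\tau_0,\infty)\times\bbR$ and $\tau\ge\tau_0$, set
\begin{align*}
 N_\psi(f,\tau)&:=\langle f(\tau),\psi\rangle-\langle f(\tau_0),\psi\rangle-\frac12\int_{\tau_0}^\tau\langle f(\tau'),\psi''\rangle\,d\tau',\\
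 \widehat N_\psi(f,\tau)&:=N_\psi(f,\tau)^2-\int_{\tau_0}^\tau\langle f(\tau')^2,\psi^2\rangle\,d\tau'.
\end{align*}

\begin{theorem}[{\cite[Proposition~4.11]{BG97}}]\label{thm:BG}
Let $\Zlim$ be a random continuous function on $[\tau_0,\infty)\times\bbR$. Suppose that for each $T$ there are $C,u$ with $\Ex\Zlim(\tau,r)^2\le Ce^{u|r|}$ on $[\tau_0,T]\times\bbR$. Suppose also that $N_\psi(\Zlim,\cdot)$ and $\widehat N_\psi(\Zlim,\cdot)$ are local martingales in the filtration of $\Zlim$, for every $\psi\in C_c^\infty(\bbR)$. Then $\Zlim(\tau_0+\cdot,\cdot)$ has the law of the solution of the SHE started from $\Zlim(\tau_0,\cdot)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The moment condition of Theorem~\ref{thm:BG} follows from \eqref{eq:mom} and Fatou's lemma. For the martingale conditions, fix $\psi$ and $T>\tau_0$. Let $u$ be given by Proposition~\ref{prop:mom} for $k=4$ and the interval $[\tau_0,T+1]$; we keep this $u$ fixed. Consider times $ht$ in that interval. Write $O_k(x)$ for a random variable of $L^k$ norm at most $Cx$, and set
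\[
 \langle f,\psi\rangle_t:=\delta\sum_nf_n\psi(r_n(t)),\qquad e_n:=e^{-(3u+1)|r_n(t)|}.
\]

\smallskip\noindent\emph{Step 1: the drift.}
Testing \eqref{eq:dSHE} against $\psi$ gives
\[
 \langle Z(t+1),\psi\rangle_{t+1}=\delta\sum_nZ_n\Ex\psi(r_n+R(t))+D(t),\qquad D(t):=-\delta\sum_n\Psi_nZ_nW_n,
\]
where $\Psi_n:=\sum_j\chi_t(j)\psi(r_n+\delta(j-\mu))$. Since $\psi$ has compact support, $|\psi^{(i)}(r_n+x)|\le Ce_ne^{(3u+1)|x|}$ for $i\le3$. Taylor's formula and \eqref{eq:R} therefore give
\[
 \Ex\psi(r_n+R(t))=\psi(r_n)+\tfrac h2\psi''(r_n)+O(\e he_n),\qquad
 \Psi_n=|\chi_t|\psi(r_n)+O(\e^2e_n).
\]
With \eqref{eq:mom}, we conclude that
\begin{equation}\label{eq:lin}
 D(t)=\langle Z(t+1),\psi\rangle_{t+1}-\langle Z(t),\psi\rangle_t-\tfrac h2\langle Z(t),\psi''\rangle_t+O_2(\e h).
\end{equation}

\smallskip\noindent\emph{Step 2: the quadratic variation.}
By \eqref{eq:hol}, we have $\|Z_{n-j}-Z_n\|_2\le C(\delta j)^{1/4}e^{2u|r_n|+u\delta j}$ for $j\ge0$. The coefficients of the $Z_{n-j}$ in $A_n$ decay geometrically, and by Lemma~\ref{lem:RW} they sum to $\beta(1-\rho)/(1-\kappa)=a$. Hence $A_n$ and $A_{n-1}$ both equal $aZ_n+O_2(\e^{1/4}e^{2u|r_n|})$. By Cauchy--Schwarz and \eqref{eq:mom}, the identity \eqref{eq:qv} becomes
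\[
 Z_n^2\Ex[W_n^2\mid\scrF(t)]=(1-\kappa^2)a(1-a)Z_n^2+O_1\big(\e^{1/4}e^{3u|r_n|}\big).
\]
The $W_n$ are martingale differences in $n$, so they are orthogonal given $\scrF(t)$. Using the expansion of $\Psi_n$ and \eqref{eq:const}, we obtain
\begin{equation}\label{eq:quad}
 \Ex[D(t)^2\mid\scrF(t)]=\delta^2\sum_n\Psi_n^2Z_n^2\Ex[W_n^2\mid\scrF(t)]=h\langle Z(t)^2,\psi^2\rangle_t+O_1(\e^{1/4}h).
\end{equation}

\smallskip\noindent\emph{Step 3: passing to the limit.}
For $\tau\in[\tau_0,T]$, with sums over $\lceil\tau_0/h\rceil\le t<\lceil\tau/h\rceil$, define
\[
 M(\tau):=\sum_tD(t),\qquad\widehat M(\tau):=M(\tau)^2-\sum_t\Ex[D(t)^2\mid\scrF(t)].
\]
These are martingales for the filtration $\scrF(\lceil\tau/h\rceil)$, to which $\Ze(\tau,\cdot)$ is adapted. Sum \eqref{eq:lin} and \eqref{eq:quad} over the $O(1/h)$ values of $t$, and replace the Riemann sums by integrals using \eqref{eq:mom}--\eqref{eq:hol}. For each $\tau$, this gives
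\[
 \|M(\tau)-N_\psi(\Ze,\tau)\|_2\to0,\qquad\|\widehat M(\tau)-\widehat N_\psi(\Ze,\tau)\|_1\to0 .
\]
Let $\tau_0\le\tau\le\tau'\le T$, and let $\Phi$ be a bounded continuous functional of the restriction of a path to $[\tau_0,\tau]\times\bbR$. It follows that
\[
 \Ex\big[\Phi(\Ze)\big(N_\psi(\Ze,\tau')-N_\psi(\Ze,\tau)\big)\big]\to0,
\]
and likewise for $\widehat N_\psi$. The expressions inside these expectations are continuous functionals of $\Ze$. They are bounded in $L^2$ by \eqref{eq:mom} with $k=4$, hence uniformly integrable. So the corresponding expectations vanish for every limit point $\Zlim$. Thus $N_\psi(\Zlim,\cdot)$ and $\widehat N_\psi(\Zlim,\cdot)$ are martingales, and Theorem~\ref{thm:BG} completes the proof.
\end{proof}

\end{document}
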